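\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\inv}{^{-1}}
\newtheorem{prop}{Proposition}
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}{Definition}
\theoremstyle{remark}
\newtheorem*{notat}{Notation}
\begin{document}

\title{Deep pockets in $3$-manifold groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We decide which infinite fundamental groups of closed orientable
$3$-manifolds have dead ends of unbounded depth. Nil manifolds have them
for every finite generating set, Sol manifolds and nongeometric graph
manifolds for some but not all, and the other manifolds for none. In
particular, we answer Warshall's question about lattices in
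$\HH^2\times\R$.
\end{abstract}
\maketitle

\section{Introduction}
Fix a finite generating set $S$ of an infinite group $G$, and write
$|\cdot|$ and $d$ for the word length and word metric. The \emph{depth}
of $g\in G$ is the least value of $|h|$ for which $|gh|>|g|$. When depth
is an unbounded function on $G$, one says that $G$ has \emph{deep
pockets} with respect to $S$. Cleary and Taback \cite{CT} found the first
examples, and Riley and Warshall \cite{RW} showed that the property can
depend on $S$. No choice of $S$ gives deep pockets in a hyperbolic group
\cite{B}, a euclidean group \cite{W1} or a group with more than one end
\cite{L}.

Warshall \cite{W1} began the study of depth in Thurston's geometries. He
found deep pockets in the Heisenberg group and in the Sol lattices
$\Z^2\rtimes\Z$, with their standard generators, and left the geometry
$\HH^2\times\R$ open. We obtain a classification for all closed
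orientable $3$-manifolds, geometric or not.

\begin{prop}\label{main}
Let $M$ be a closed orientable $3$-manifold with infinite fundamental
group $G$.
\begin{enumerate}
\item If $M$ is a Nil manifold, then $G$ has deep pockets for every
finite generating set.
\item If $M$ is a Sol manifold or a nongeometric graph manifold, then $G$
has deep pockets for one finite generating set and bounded depth for
another.
\item In all other cases $G$ has bounded depth for every finite
generating set.
\end{enumerate}
\end{prop}

The geometric cases follow from statements about groups, which allow
torsion. The first answers Warshall's question.

\begin{prop}\label{seif}
Suppose $G$ has an infinite cyclic normal subgroup with infinite
hyperbolic quotient. Then $G$ has bounded depth for every finite
generating set.
\end{prop}

This applies to all lattices in $\HH^2\times\R$ and
$\widetilde{SL_2(\R)}$; see \cite{T}. For the latter geometry the
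conclusion is asserted in \cite{W1}, without a separate proof.

\begin{prop}\label{nil}
Every lattice in the isometry group of Nil has deep pockets for every
finite generating set.
\end{prop}

For the Heisenberg group itself this is Warshall's theorem \cite{W2},
which was reproved and refined by Bagnoud and Bodart \cite{BB}. Like
them, we find the pockets near large central elements.

\begin{prop}\label{sol}
Every lattice in the isometry group of Sol has deep pockets for one
finite generating set and bounded depth for another.
\end{prop}

The first half extends results of \cite{W1,W3} on $\Z^2\rtimes\Z$, and
uses the same elements as \cite{W3}. The second half shows that the Sol
theorem of \cite{W1} is false for general generating sets. The set we use
is inspired by those that \cite{W3} gives for lamplighter and soluble
Baumslag--Solitar groups.

\begin{prop}\label{graph}
The fundamental group of a closed orientable nongeometric graph manifold
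has deep pockets for one finite generating set and bounded depth for
another.
\end{prop}

This is the hardest case. These groups are acylindrically hyperbolic and
have undistorted abelian subgroups, so the source of their pockets is
different from that in Nil and Sol. We borrow one idea from work of Rafi
and Verberne \cite{RV} on mapping class groups: take as generators
products of powers of commuting twists with opposite signs, and certify
geodesics by a height function. Nonorientable graph manifolds are not
treated here.

\begin{notat}
Generating sets are understood to be closed under inversion. The length
of a word $w$ is $l(w)$. The letter $C$ denotes a constant, depending on
the group and its generators, that may change from one occurrence to the
next.
\end{notat}

\section{Proof of Proposition~\ref{seif}}
Let $z$ generate the normal subgroup, and let $g\mapsto\bar g$ be the map
to $Q=G/\langle z\rangle$. We give $Q$ the image of $S$ as generating set.
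Note that $d(g,z^ng)=|z^n|$. The facts we use about quasigeodesics in $Q$
are in \cite[III.H]{BH}.

\begin{lem}\label{interp}
For each $\lambda$ there is $C$ with the following property. Let $0<k<N$,
and let $w_-$ and $w_+$ be words for $z^{-k}g$ and $z^{N-k}g$ that project
to $(\lambda,\lambda)$-quasigeodesics. Then $|g|\le\max l(w_\pm)+C$.
\end{lem}

\begin{proof}
The two projections have the same endpoints, so they can be traversed
monotonically while staying a bounded distance apart. As this is done,
the power of $z$ by which the two prefixes differ goes from $0$ to $N$ in
bounded steps. So there are nondecreasing sequences of prefixes
$u^\pm_0,\dots,u^\pm_N$, from the empty word to $w_\pm$, with
$d(z^su_s^-,u_s^+)\le C$.

Put $\mu(s)=l(u_s^+)-l(u_s^-)$, and extend by $\mu(s+N)=\mu(s)+\mu(N)$.
The average of $\mu(s+k)-\mu(s)$ over $0\le s<N$ is $k\mu(N)/N$. Choose
$s$ for which this difference is at most $\max(0,\mu(N))$. If $s+k\le N$,
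replace the part of $w_-$ between the indices $s$ and $s+k$ by the
corresponding part of $w_+$. Otherwise replace the part of $w_+$ between
$s+k-N$ and $s$ by that of $w_-$. With two connecting words of bounded
length, the result represents $g$. In both cases its length is at most
$l(w_-)+\mu(s+k)-\mu(s)+C$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{seif}]
Choose $L$ so that $L$-local geodesics in $Q$ are uniform quasigeodesics,
and call a word \emph{straight} if it projects to one. A word that is not
straight can be shortened by changing a subword of length at most $L$.
This multiplies its value by some $z^k$ with $|k|\le K$, where $K$ is a
constant.

Let $g\in G$. Some bi-infinite geodesic of $Q$ passes through the
identity. Following it in a suitable direction, we find for each $r$ an
element $h$ with $|h|=r$ and $|\bar g\bar h|\ge|\bar g|+r-C$. The
projection of a straight word for $z^ngh$ then passes within $C$ of
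$\bar g$, at a time when between $r-C$ and $Cr$ letters remain. Cut the
word there and append a bounded word. This \emph{truncation} is shorter by
at least $r-C$, still projects to a uniform quasigeodesic, and represents
$z^{n'}g$ with $|n-n'|\le D$, where $D$ depends only on $r$. Fix $r$ so
that the saving $r-C$ exceeds the constant of Lemma~\ref{interp}.

Let $R$ be large, and suppose that the depth of $g$ exceeds $|z^R|+r$.
Then $z^Rgh$ has a word of length at most $|g|$. Shorten it repeatedly
until it is straight. If the exponent of $z$ ever falls to $D$ or below,
then at the first such time we have an $n$ with $|n|\le D+K$ and
\[
|g|-r-|z^n|\le|z^ngh|\le|g|-(R-D)/K.
\]
This is impossible once $R$ exceeds a bound independent of $g$. So the
truncation of our straight word represents $z^{n'}g$ with $n'>0$.
Starting from $z^{-R}gh$, we get another with $n'<0$. Now
Lemma~\ref{interp} gives $|g|<|g|$, a contradiction.
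\end{proof}

\section{Proof of Proposition~\ref{nil}}
All our pockets come from the following form of
\cite[Proposition~6]{W1}.

\begin{lem}\label{fuzz}
Suppose there is $C$ such that every finite set $B\subset G$ admits a $g$
with $|gh|\le|g|+C$ for all $h\in B$. Then $G$ has deep pockets.
\end{lem}

\begin{proof}
Take $C$ to be an integer. If depth is at most $D$, then word length can
be increased by $C+1$ within distance $D(C+1)$ of any element.
\end{proof}

A lattice $G$ in Nil has a torsion-free nilpotent normal subgroup $H$ of
finite index, with centre $\langle z\rangle$ and
$H/\langle z\rangle=\Z^2$. Write $g=h_gr_g$, with $h_g\in H$ and $r_g$ in
a fixed transversal containing $1$. Let $p(g)\in\Z^2$ be the image of
$h_g$. The map $p$ is Lipschitz. For $h,a\in H$ we have
$hah\inv=z^{\omega(p(h),p(a))}a$, where $\omega$ is a nonzero alternating
form. Again $d(g,z^ng)=|z^n|$, and
\begin{equation}\label{fibre}
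\min_n d(z^nx,y)\le C(1+|p(x)-p(y)|).
\end{equation}
Finally, $|z^n|$ is comparable to $\sqrt{|n|}$.

\begin{lem}\label{area}
Suppose a path of length $\ell$ runs from $x$ to $y$, and its image under
$p$ has diameter at least $D\ge1$. Then
$d(x,z^ny)\le\ell+C(1+|n|/D)$ for all $n$.
\end{lem}

\begin{proof}
Let $a$ be one of two fixed elements of $H$ mapping to a basis of $\Z^2$.
If $u$ is a vertex of the path, then $h_ua^kh_u\inv$ moves $u$ by at most
$C|k|$. We may therefore translate the rest of the path by this element
and reconnect it at cost $C|k|$. Doing so with $k$ at $u$ and with $-k$ at
another vertex $u'$ multiplies the endpoint by
$z^{k\omega(p(u)-p(u'),p(a))}$. The values of $\omega(p(\cdot),p(a))$ at
the old vertices do not change. For one choice of $a$ they span an
interval of length at least $D/C$, with gaps at most $C$. So one such
operation with $|k|\le C|n|/D$, followed by one with $|k|=1$, produces
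$z^{n'}$ with $|n-n'|\le C$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{nil}]
Let $\kappa=\limsup n/|z^n|^2\in(0,\infty)$, and let $n\to\infty$ along a
sequence attaining this limit. Put $\ell=|z^n|$. Extend a geodesic from
$1$ to $z^n$ to a path $\gamma$ with $\gamma(t+\ell)=z^n\gamma(t)$, and
interpolate $p\gamma$ linearly. Along a subsequence, the loops
$p\gamma(\ell t)/\ell$ converge uniformly to a loop
$c\colon\R/\Z\to\R^2$.

This loop is simple. Indeed, suppose $c(s)=c(s+\theta)$ with
$0<\theta<1$. Cutting $\gamma$ at these times and using \eqref{fibre}, we
get $n=n_1+n_2$ with $|z^{n_1}|\le\theta\ell+o(\ell)$ and
$|z^{n_2}|\le(1-\theta)\ell+o(\ell)$. Hence
$\kappa\le\kappa(\theta^2+(1-\theta)^2)$, which is false.

Fix $0<\varepsilon\le1/4$. As in Hopf's proof of the Umlaufsatz, consider
secants. The loop $c(t+\varepsilon)-c(t)$ is homotopic in
$\R^2\setminus\{0\}$ to $c(t+\frac12)-c(t)$, which is an odd map and so has
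odd winding number. Thus, for fixed $h\in H$ and large $\ell$, the loop
$p\gamma(t+\varepsilon\ell)-p\gamma(t)$ winds around $-p(h)$. Shrinking
$\varepsilon\ell$ to $0$ and rounding, we find integers $t$ and
$0\le e\le\varepsilon\ell$ with
\[
|p\gamma(t+e)+p(h)-p\gamma(t)|\le C.
\]
Put $x=\gamma(t+e)$. By \eqref{fibre}, $h_xh$ is within $C$ of some
$z^j\gamma(t)$. Here $|z^j|\le e+|h|+C$, so $|j|\le C(e^2+|h|^2+1)$.

The part of $\gamma$ from $x$ to $z^n\gamma(t)$ has length $\ell-e$. It
covers more than half a period, so its projection has diameter at least
$\ell/C$, with $C$ independent of $\varepsilon$. By Lemma~\ref{area},
\[
|z^nh|=d(h_x,z^nh_xh)\le\ell-e+C+C(e^2+|h|^2)/\ell .
\]
For $\varepsilon\le1/C$ and $\ell\ge|h|^2$ this is at most $|z^n|+C$. As
$H$ has finite index, Lemma~\ref{fuzz} applies.
\end{proof}

\section{Proof of Proposition~\ref{sol}}
A lattice $G$ in Sol has a normal subgroup $K\rtimes\langle t\rangle$ of
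finite index, where $K\cong\Z^2$ is normal in $G$ and $t$ acts on $K$ by a
matrix $A$ with eigenvalues $\lambda^{\pm1}$, $\lambda>1$. Each element is
uniquely $kt^ir$, with $k\in K$ and $r$ in a fixed transversal containing
$1$. We call $i$ its \emph{height}. An edge of the Cayley graph starting
at height $i$ adds to $k$ a \emph{label} $A^iu$, with $u$ in a finite set.
The label depends only on the image of the edge in the Cayley graph of
$G/K$. Thus the endpoint of a path from $1$ is determined by its image in
$G/K$ and the sum of the labels.

Write $v=v_++v_-$ for the expanding and contracting parts of a vector.
Use the norm $\max(|v_+|,|v_-|)$, scaled so that every point of the plane
is within $1$ of $K$. Since $A^lK=K$, for $v\in K$ and $l\in\Z$ there is
$v^{(l)}\in K$ with
\[
|v^{(l)}_+|\le\lambda^l,\qquad|v^{(l)}_--v_-|\le\lambda^{-l}.
\]
Then $v^{(l+1)}-v^{(l)}\in A^lD$, where $D$ is the ball of radius
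$2\lambda$ in $K$. We say that $v$ is \emph{supported} on $J\subset\Z$ if
$v\in\sum_{l\in J}A^lD$. If $i<j$, $|v_-|\le\lambda^{-i}$ and
$|v_+|\le\lambda^j$, we may take $v^{(i)}=0$ and $v^{(j)}=v$, so $v$ is
supported on $[i,j]$. In particular, a sum of labels with heights in an
interval $I$, at most $N$ at each height, is supported within
$C\log(N+2)$ of $I$.

\begin{lem}\label{local}
For any finite generating set, a geodesic from $1$ has at most $C$
vertices at each height.
\end{lem}

\begin{proof}
Let $L$ bound the change of height along an edge. Let $I=[i,j]$ be an
interval of length at least $L$ that the geodesic meets. Let $E$ and $F$
count its edges with, respectively, both endpoints and just one endpoint
at heights in $I$. Delete the former edges, and cut at all vertices with
heights in $I$. This leaves at most $F$ pieces. Apart from an initial and
a final piece, each begins and ends near the same end of $I$. At cost $C$
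it can therefore be closed up in $G/K$ to a loop based at $t^i$ or $t^j$.

Join the initial and final pieces by a path of length at most $C|I|$
through $t^i$ and $t^j$, and attach the loops to it. The resulting error
in $K$ is supported within $C\log(E+F+|I|+2)$ of $I$, and it can be
corrected at a cost proportional to the length of this support. As the
original path was geodesic, we conclude that $E\le C(F+|I|)$.

Apply this to $I_n=[l-nL,l+nL]$, where $l$ is a height that the geodesic
visits. Since $F_n\le E_{n+1}-E_n$, we get $E_n\le\theta E_{n+1}+Cn$ for a
constant $\theta<1$. The sequence $E_n$ is bounded, so
$E_1\le C\sum n\theta^{n-1}$.
\end{proof}

Fix a finite generating set $S_0$. Below, $L$ is larger than the change of
height along any $S_0$-edge. Edges for the additional generators are
called \emph{long}.

\begin{proof}[Proof of the first half of Proposition~\ref{sol}]
Add to $S_0$ all $bt^L$ with $b$ supported on $[0,L)$. Fix $0\ne u\in K$
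and put $g_n=A^{nL}u+A^{-nL}u$. By Lemma~\ref{local}, the labels along a
geodesic of maximal height $j$ have a sum whose expanding part is at most
$C\lambda^j$. So a geodesic to $g_n$ rises to height $nL-C$. Likewise it
descends to $-nL+C$, and hence $|g_n|\ge4n-C$.

Fix $h=kt^ir$, say with $i\ge0$. For large $n$, the vector $g_n+k$ is
supported on $[-nL-C,nL+C]$, with $C$ independent of $h$. Take $n$ long
edges down, then $2n$ up, then at most $n$ down towards height $i$. The
upward edges can be chosen to supply the part of $g_n+k$ supported on
$[-nL,nL)$, and the rest costs $C$. So $|g_nh|\le4n+C$. The case $i<0$ is
symmetric, and Lemma~\ref{fuzz} applies.
\end{proof}

\begin{proof}[Proof of the second half of Proposition~\ref{sol}]
Let $L=100q$ with $q$ large, and divide $[0,L)$ into $100$ intervals of
length $q$. Add to $S_0$ all $bt^L$ with $b$ supported on the
even-numbered intervals, and all those with $b$ supported on the
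odd-numbered ones. Constants $c_0$ and $C_0$ will be independent of $q$.

Let $K'=(\det(A-1))\inv K$. For $r$ in the transversal we have
$rtr\inv=k_rt^{\pm1}$, so $rt^Lr\inv=((A^{\pm L}-1)u_r)t^{\pm L}$ for a
fixed $u_r\in K'$. Hence the label of any long edge is a sum of at most
$L+2$ \emph{terms} $A^lu$, with $u\in K'$, $|u|\le C_0$, and $l$ between
the heights of its endpoints. This range of heights consists of $100$
intervals of length $q$. Every second one is \emph{blank}, meaning that no
term has $l$ in its interior.

Choose a nonzero linear form $\beta$ that is integral on $K'$, and put
$\chi_j(v)=\beta((A^{-j}v)_+)\in\R/\Z$. On $K'$ this also equals
$-\beta((A^{-j}v)_-)$. Writing $\|\cdot\|$ for distance to $0$ in $\R/\Z$,
we obtain for each term
\begin{equation}\label{decay}
\|\chi_j(A^lu)\|\le C_0\lambda^{-|l-j|}.
\end{equation}
The expanding parts of the elements of $K$ are dense in their eigenline,
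so some $u_0\in K$ has $\chi_0(u_0)\ne0$. Fix a large integer $p$,
independent of $q$.

Let $g=kt^ir$. We assume $i\ge0$, the other case being symmetric. For a
large constant $n$, put $I=[i,i+nL]$ and $g'=k't^{i+nL}$, where
\[
k'=k-k^{(i+nL)}+k^{(i)}+\sum_{l\in I\cap p\Z}A^lu_0 .
\]
Then $d(g,g')$ is bounded independently of $g$, so it is enough to show
that $|g'|>|g|$. By \eqref{decay} and the definition of $k^{(l)}$, we have
$\|\chi_j(k')\|\ge c_0>0$ for all but $C_0$ of the $j\in I\cap p\Z$.

Take a geodesic to $g'$, and define $E$ and $F$ as in Lemma~\ref{local}.
Now $F\le C$. Perform the surgery of that lemma, this time joining $t^i$
to $t^{i+nL}$ by $n$ long edges, returning by $n$ more, and ending at the
image of $g$. By Lemma~\ref{local}, the error in $K$ is supported within
$C$ of $I$. The upward edges can correct it on the even intervals and the
downward edges on the odd ones. Thus
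\[
|g|\le|g'|-E+2n+C,
\]
and it remains to prove $E\ge5n/2$.

Suppose not, so that $E+F+1\le2.6n$. Each unit interval in $I$ is crossed
an odd number of times. If $s$ of them are crossed just once, then
$s+3(nL-s)\le2.6nL$, so $s\ge20nq$. The heights of the vertices cut $I$
into at most $3n$ segments. A segment of length $\sigma$ that is crossed
once contains at least $\sigma/(2q)-2$ blank intervals of the edge
crossing it. Altogether we find at least $4n$ blank intervals that no
other edge enters.

Choose a multiple $j$ of $p$ near the middle of each. Every term $A^lu$ of
every label on the geodesic has $|l-j|\ge q/3$. Sum \eqref{decay} over
all terms and all these $j$. The edges with no endpoint in $I$ contribute
at most $C$ by Lemma~\ref{local}, so
\[
c_0(4n-C_0)\le C_0nq\lambda^{-q/3}+C.
\]
This is false if first $q$ and then $n$ are chosen large enough.
\end{proof}

\section{Proof of Proposition~\ref{graph}}
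Cut $M$ along the tori and Klein bottles of its geometric decomposition
\cite{AFW}. Their lifts, the \emph{walls}, cut the universal cover $X$
into \emph{blocks}, and the dual graph is a tree. Let $d_X$ be a metric
lifted from $M$. A block $V$ is the product of $\R$ with the complement in
$\HH^2$ of a family of disjoint horoballs, and its stabilizer acts by
isometries of $\HH^2\times\R$. We identify the walls of $V$ with the
corresponding cusps, which are dense in $\partial\HH^2$. Each wall
$V\cap V'$ is an affine plane, in which the fibres of $V$ and of $V'$ form
two transverse families of parallel lines.

A \emph{half-space} is a closed side of a wall. If $A$ is a wall of $V$,
then \emph{behind} $A$ means in the half-space bounded by $A$ that does
not contain $V$. If $B$ is another wall of $V$, the \emph{gate}
$\Gamma(A,B)\subset A$ is the fibre over the point where the geodesic from
the cusp $A$ to the cusp $B$ leaves the horoball at $A$. We also fix
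invariant decompositions of the planes $\HH^2$ into ideal polygons with
vertices at the cusps \cite{EP}. The sides of these polygons are
\emph{arcs}.

Orient $M$. An orientation of the fibres of $V$ then determines a positive
generator $\zeta_V$ of the fibre group and a cyclic order on the walls of
$V$. At each wall $V\cap V'$ we require $\zeta_{V'}$ to move the other
walls of $V$ forward in this order. The requirement compares the basis
$(\zeta_V,\zeta_{V'})$ with the orientation of $\partial V$, so it is
symmetric in $V$ and $V'$. On a tree it has exactly two solutions, which
are opposite. Fix one, and let $G^+$ be the subgroup of index at most $2$
that preserves it.

The following height function is our basic tool. Its construction is left
to the end of the section.

\begin{lem}\label{height}
For a suitable orientation of $M$ there are positive integers $a_V$ and
$\epsilon_V$, depending only on the $G$-orbit of $V$, and an antisymmetric
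function $\Phi$ on pairs of points of walls, with these properties.
\begin{enumerate}
\item[(a)] $\Phi(gp,gq)=\pm\Phi(p,q)$, with the plus sign exactly when
$g\in G^+$.
\item[(b)] On each wall of $V$, $\Phi(p,q)$ is linear in $q-p$, and
$\Phi(p,\zeta_Vp)=a_V$.
\item[(c)] If $p,q,r$ lie behind three distinct walls of $V$, in positive
cyclic order, then
\[
\Phi(p,r)=\Phi(p,q)+\Phi(q,r)+\epsilon_V .
\]
If they do not lie behind three distinct walls of any block, this holds
without the last term.
\item[(d)] $\Phi$ is integral on a $G$-invariant set $\PP$ that meets
every wall.
\end{enumerate}
\end{lem}

Let $V_*$ be a block with $\epsilon_{V_*}$ minimal. Fix a wall $W_*$ of
$V_*$ and a point $o\in\PP\cap W_*$, and identify $g\in G$ with $go$. Fix a
finite generating set $S_0$, whose edges we call \emph{short}. Let $m$ be
a large common multiple of the $a_V$, and put $z_V=\zeta_V^{m/a_V}$.

\begin{notat}
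Constants implied by $O(\cdot)$ are independent of $m$, whereas $C$ may
depend on $m$. For points of $X$, we write $p=q+O(1)$ when
$d_X(p,q)=O(1)$.
\end{notat}

By (c) and cocompactness, $\Phi$ is additive up to $O(1)$, and
$\Phi(p,q)=O(1+d_X(p,q))$.

We define a retraction $\pi_W$ of the union of the walls onto each wall
$W$. A point $p\notin W$ lies behind a unique wall $A\ne W$ of a block
containing $W$. Let $\pi_W(p)$ be the point of $\Gamma(W,A)$ with
$\Phi(\pi_W(p),p)=0$. These maps have three properties.
\begin{enumerate}
\item[(P1)] If $p=q+O(1)$, then $\pi_W(p)=\pi_W(q)+O(1)$.
\item[(P2)] If $W\subset V$, then $\pi_W$ commutes with $z_V$. If moreover
$p,q$ lie on one wall other than $W$, on the same side of $W$ as $V$, and
$\Phi(p,q)=m$, then $\pi_W(q)=z_V\pi_W(p)$.
\item[(P3)] If $A\ne B$ are walls of a block at distance $O(1)$, then for
each $p$, either $\pi_A(p)$ is within $O(1)$ of $\Gamma(A,B)$ or
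$\pi_B(p)$ is within $O(1)$ of $\Gamma(B,A)$.
\end{enumerate}
Near $W$, (P1) follows from cocompactness. Elsewhere, $p$ and $q$ lie
behind equal or nearby walls of one block containing $W$, so the two gates
are close, and $\Phi(\pi_Wp,\pi_Wq)=O(1)$. Property (P2) is immediate. For
(P3), put the cusps $A$ and $B$ at $\infty$ and $0$ in the upper
half-plane. If $p$ is behind the cusp $c$, the two distances are
comparable to $|c|$ and $1/|c|$.

\begin{proof}[Proof of the second half of Proposition~\ref{graph}]
Add to $S_0$ the elements $z_V$ for the two blocks containing $W_*$. A new
edge joins a point $y$ to $z_V^{\pm1}y$, for a block $V$ containing $y$.
Choose consecutive blocks $V_0,\dots,V_3$ along a geodesic of the tree,
such that each $W_i=V_{i-1}\cap V_i$ contains a point $g_i\in G$. Put
$z_i=z_{V_i}$, and let $(\alpha_i(y),\beta_i(y))$ be the coordinates of
$\pi_{W_i}(y)-g_i$ in the basis $(z_{i-1},z_i)$. Consider
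\[
(\alpha_1,\ \alpha_2-\alpha_1,\ \alpha_3-\alpha_2,\ \beta_3)\colon
G\to\R^4 .
\]
By (P2), a new edge changes exactly one coordinate, by $\pm1$; which one
depends on the position of $V$ relative to the three walls. By (P1), a
short edge changes the coordinates by $O(1/m)$. For large $m$ the map is
therefore $1$-Lipschitz for the $\ell^1$ norm. It follows that
$d(z_0^\alpha z_1^\beta g_1,z_3^ng_3)\ge|\alpha|+|\beta|+n-C$. So every
$y\in G$ within a bounded distance of $W_1$ satisfies
\[
d(y,z_3^ng_3)\ge d(y,g_1)+n-C .
\]

Choose two translates of this configuration for which the half-spaces
bounded by $W_1$ and containing $W_3$ are disjoint, and translate both by
a given $g\in G$. In one of them the wall $W_1$ separates $o$ from $W_3$.
A geodesic from $1$ to the point $g'$ corresponding to $z_3^ng_3$ passes
near this wall, so $|g'|\ge|g|+n-C$. Also $d(g,g')\le n+C$. Taking $n>C$
bounds the depth.
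\end{proof}

For the first half we construct generators that each gain height $m$, up
to a correction from Lemma~\ref{height}(c). They are the transitions of a
finite automaton. A Cayley graph does not remember the state of an
automaton, so we encode the state in a choice of wall of $V_*$.

For a wall $U\ne W_*$ of $V_*$, let $H_U$ be the half-space bounded by $U$
that contains $V_*$. If $H$ is a half-space and $p$ is a point of a wall,
not interior to $H$, put
\[
\Lambda_U(p,H)=\{\Phi(p,x):x\in G^+,\ xH_U\subset H\}.
\]

\begin{lem}\label{levels}
The set $\Lambda_U(p,H)$ is nonempty, is invariant under adding $m$, and
does not change if $H$ is replaced by a smaller half-space. There is an
infinite family $\mathcal U$ of walls $U$ that all give the same function
$\Lambda=\Lambda_U$.
\end{lem}

\begin{proof}
The action of $G^+$ on the tree is minimal and preserves no end or line.
Hence each half-space contains a $G^+$-translate of every other. Let $a$
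be the least common multiple of the $a_V$. For $p\in\PP\cap\partial H$,
the set $\Lambda_U(p,H)$ is a nonempty union of residue classes modulo
$a$, and any other choice of $p$ translates it. The number of classes
depends only on the $G^+$-orbit of $H$ and is monotone in $H$, so it is
constant. This proves the first sentence. There are finitely many orbits
of half-spaces, hence finitely many possible functions $\Lambda_U$.
\end{proof}

\begin{defin}
If walls $A,B$ of $V$ are joined by an arc, the cyclic intervals $[A,B]$
and $[A,B)$ are a \emph{closed} and an \emph{open sector} of $V$. Both
have \emph{first wall} $A$ and \emph{last wall} $B$. For a sector $J$, let
$\hat J$ be the union of the half-spaces behind its walls. A \emph{flag}
on $J$ is a pair $f=(J,p)$, with $p\in\Gamma(A,B)$ and $0\in\Lambda(p,H)$,
where $H$ is the half-space behind $A$.
\end{defin}

The group $G^+$ acts freely on flags, with finitely many orbits. Assign
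distinct walls $U\in\mathcal U$ to the orbits. By Lemma~\ref{levels} we
can choose $x_f\in G^+$, equivariantly in $f$, so that $\Phi(p,x_f)=0$ and
$H_f=x_fH_U$ lies strictly behind $A$. Thus $x_f=p+O(1)$. Let $R=O(1)$
bound the $d_X$-distance from each $x_f$ to the first and last walls of
$f$, and also the $d_X$-length of each short edge.

Let $f,f'$ be flags on $J,J'$ with $\hat J'\subset\hat J$, and let $\xi$
be a point of a wall outside $\hat J$. We write $f\prec f'$ if
\begin{itemize}
\item $\xi$, $H_f$ and $H_{f'}$ lie behind three distinct walls of some
block, in positive cyclic order, and
\item $\Phi(\xi,x_{f'})=\Phi(\xi,x_f)+m$.
\end{itemize}
Because $J$ is an interval, neither the block nor the relation depends on
$\xi$. Given $f$ and $J'$, there is a unique flag $f'$ on $J'$ satisfying
the second condition. To see this, take $\xi$ on a wall of the block of
$f$ and apply Lemma~\ref{levels} to the side of that wall containing
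$\hat J$. We call $f'$ the \emph{successor} of $f$ on $J'$.

Let $f$ be a flag on a sector $J$ of $V$, with first wall $A$ and last
wall $B=V\cap V'$. Put $V_f=V$ if $J$ is open and $V_f=V'$ if $J$ is
closed. Choose, equivariantly and independently of $m$, a closed sector
$J_f$ of $V_f$ not containing $B$, whose last wall $B_f$ satisfies
$d_X(B,B_f)>2R$. If $J$ is open we also require $J_f\subset(A,B)$.

\begin{defin}
A \emph{move} takes $f$ to one of the following flags $f'$.
\begin{enumerate}
\item[(M1)] Its successor on a sector $J'\subset J$ of $V$ whose arc lies
on a common polygon with that of $J$. For $J'=J$ this is $z_Vf$.
\item[(M2)] If $J$ is closed, its successor on a sector $[A',B)$ of $V'$
with $\Gamma(B,A')$ as close as possible to $x_f$.
\item[(M3)] Its successor on $J_f$, or on a sector $[A',B_f)$ of the block
across $B_f$ with $\Gamma(B_f,A')$ as close as possible to $z_{V_f}x_f$.
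\item[(M4)] The flag $u_ff$, where $u_f=z_{V'}^3z_V^{-2}$.
\end{enumerate}
The \emph{support} of the move is $V$, $V'$, $V_f$ or $B$ respectively. A
\emph{chain} is a sequence of consecutive moves.
\end{defin}

In each case $x_f$ and $x_{f'}$ lie within $R$ of the support. In
(M1)--(M3) they lie within $O(1)$ of a single fibre of the supporting
block $V''$, so $x_{f'}=z_{V''}x_f+O(1)$.

For large $m$, every move satisfies $f\prec f'$. The cyclic order
condition is visible from the sectors, except in (M1) when $J'$ also has
first wall $A$. In that case $\pi_A(x_{f'})=z_V\pi_A(x_f)+O(1)$, and $z_V$
moves the walls of the block across $A$ forward. In (M4), $u_f$ moves $A$
forward and translates $B$ through height $3m-2m=m$.

Let $S$ consist of $S_0$ and the elements $x_f\inv x_{f'}$ for all moves.
It is finite, and from now on $d$ is its word metric. A directed edge is
\emph{rising} if it is $(x_f,x_{f'})$ for a move, or the image of
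$(x_{f'},x_f)$ under an element outside $G^+$. Each edge is short, rising
or the reverse of a rising edge. Edges inherit supports from moves. The
support of a short edge is a block containing its initial vertex.

\begin{lem}\label{calib}
Let $m$ be large. A chain of $n$ moves from $f$ to $f'$ has
$\Phi(x_f,x_{f'})=mn+O(1)$. Any path from $x$ to $y$ with $n$ edges, of
which $w$ are not rising, has $\Phi(x,y)\le m(n-w/2)$.
\end{lem}

\begin{proof}
One point $\xi$ serves for all the moves in a chain. The first condition
in the definition of $\prec$ is the lexicographic order on a planar tree
rooted at $\xi$, so it is transitive. Hence, for $n\ge1$, the half-spaces
$H_f$ and $H_{f'}$ are disjoint, and for some block $V$
\begin{equation}\label{run}
\Phi(x_f,x_{f'})=mn-\epsilon_V\le mn-\epsilon_{V_*}.
\end{equation}

Next take a path of rising edges in $G^+$. Choose a move for each edge,
and divide the path into maximal chains, with endpoints $y_0,\dots,y_k$.
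The two flags at an interior point $y_i$ are different, so they lie in
different orbits and were assigned different walls $U,U'$. By induction
and the disjointness just noted, the points $y_0$, $y_i$ and $y_{i+1}$ lie
behind the three distinct walls $y_iU$, $y_iW_*$ and $y_iU'$ of $y_iV_*$.
So
\[
\Phi(y_0,y_{i+1})\le\Phi(y_0,y_i)+\Phi(y_i,y_{i+1})+\epsilon_{V_*}.
\]
Together with \eqref{run}, this gives $\Phi(y_0,y_k)\le mn$, where $n$ is
the length of the path. The same bound holds in the other coset of $G^+$,
by translation and reversal.

An edge that is not rising has $\Phi\le O(1)$. Cutting a general path at
these edges therefore gives $\Phi(x,y)\le m(n-w)+O(w)$.
\end{proof}

We can now state the two ingredients of the construction. Both are proved
below.

\begin{prop}\label{absorb}
There is $C$ such that, for any flag $f$ in a block $V$ and any $y\in G$,
all large $n$ satisfy $\min_\pm d(z_V^{\pm n}x_f,y)\le n+C$.
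\end{prop}

\begin{prop}\label{tent}
There is $C$ such that, for every $n$, some $x\in G$ and some flag $f$ in
a block $V$ satisfy $d(x,z_V^{\pm n}x_f)\le d(x,x_f)-n+C$ for both signs.
\end{prop}

\begin{proof}[Proof of the first half of Proposition~\ref{graph}]
Let $B\subset G$ be finite. There are finitely many orbits of flags, so a
single $n$ works in Proposition~\ref{absorb} for all $f$ and all
$y\in x_fB$. Take $x$ and $f$ from Proposition~\ref{tent}. The triangle
inequality gives $d(x,y)\le d(x,x_f)+C$ for $y\in x_fB$. Apply
Lemma~\ref{fuzz} with $g=x\inv x_f$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{absorb}]
For flags $f,f'$ in blocks $V,V'$, consider the pairs $(a,a')\in\Z^2$ for
which a chain leads from $z_V^af$ to $z_{V'}^{a'}f'$. By (M1), we may
always decrease $a$ or increase $a'$. Write $f\Rightarrow f'$ if every $a$
and every $a'$ occurs in some such pair. This relation is transitive, and
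it is unaffected by translating either flag by a power of the element $z$
of its block.

It holds for a move (M1). It also holds for a move (M2). Indeed, for
$j\ge0$ we have
\[
u_f^jz_V^{2j}f=z_{V'}^{3j}f,\qquad u_{f'}^jz_V^{-3j}f'=z_{V'}^{-2j}f',
\]
so the pairs $(2j,3j)$ and $(-3j,-2j)$ occur.

Two consequences follow. First, let $J'\subset J$ be sectors of one block.
Crossing the polygons between their arcs by moves (M1), we see that each
flag on $J$ is related by $\Rightarrow$ to a flag on $J'$. Second, let $f$
be a closed flag in $V$ with last wall $B$, and let $J'$ be a sector of
the block across $B$ such that neither $J'$ nor its arc involves $B$. If
we replace $f$ by $z_V^{-j}f$ with $j$ large, the sector $[A',B)$ in (M2)
contains $J'$. So $f$ is related to a flag on $J'$.

Now let $x$ and $y$ be points of distinct blocks $V$ and $V'$, separated
by the walls $W_1,\dots,W_k$. A polygon near the projection of $x$ has a
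side whose closed sector contains a closed sector with last wall $W_1$. A
polygon near the projection of $y$ has a side whose closed sector does not
contain $W_k$. Passing through closed sectors with last walls
$W_1,\dots,W_k$, we obtain $f\Rightarrow f'$, where $x_f$ and $x_{f'}$ are
within $O(1)$ of the fibres through $x$ and $y$. By Lemma~\ref{calib}, for
all large $n$,
\[
d(z_V^{-n}x,y)\le n+\Phi(x,y)/m+C .
\]
Here points of $X$ are replaced by nearby points of $G$. Using instead a
relation $\Rightarrow$ from the fibre of $y$ to that of $x$, we get
\[
d(y,z_V^nx)\le n-\Phi(x,y)/m+C .
\]
One of these bounds is at most $n+C$. Every $y\in G$ lies in two blocks,
and so in one different from $V$. The proposition follows.
\end{proof}

For Proposition~\ref{tent} we build a long corridor of blocks. Crossing a
wall efficiently will multiply the relative height by $3/2$ or $2/3$.
Integrality will then confine efficient paths to widely separated
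channels.

Let $r_1,\dots,r_k\in\{3/2,2/3\}$, with $r_1=3/2$ and $r_k=2/3$, and let
$N_1,\dots,N_k\ge0$ be integers. Choose flags $f_i$, closed if $r_i=3/2$
and open if $r_i=2/3$, as follows. The closed flag $f_1$ is arbitrary. Put
$u_i=u_{f_i}$ and $f_i'=u_i^{N_i}f_i$, and obtain $f_{i+1}$ from $f_i'$ by
a move (M3). The last walls $W_i$ of the $f_i$ are consecutive along a
geodesic of the tree, say $W_i=V_{i-1}\cap V_i$. Put $z_i=z_{V_i}$ and
\[
x_0(a)=z_0^ax_{f_1},\qquad x_i(a)=z_i^ax_{f_i'}\quad(i\ge1),\qquad
T_i=N_1+\dots+N_i+i-1 .
\]
Let $h(y)=\Phi(x_{f_1},y)/m$. Up to $O(1/m)$, we have $h(x_0(a))=a$, and
$h(x_i(a))=T_i+a$ for $i\ge1$. If $a$ and $r_ia$ are integers, then
$z_i^{r_ia}=u_i^{(r_i-1)a}z_{i-1}^a$. In that case
\begin{equation}\label{channel}
\text{a chain leads from $x_{i-1}(a)$ to $x_i(r_ia)$ if
$N_i+(r_i-1)a\ge0$.}
\end{equation}
Define the \emph{loss}
\[
\LL(a,a')=d(x_0(a),x_k(a'))-(T_k+a'-a).
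\]
By Lemma~\ref{calib} it is a nonnegative integer, and it vanishes if a
chain joins the two points. By (M1), increasing $a$ or decreasing $a'$ by
one increases it by $0$, $1$ or $2$.

The next lemma is a converse to \eqref{channel}. Its constants do not
depend on the corridor.

\begin{lem}\label{key}
Let $m$ be large. Given a geodesic from $x_0(a)$ to $x_k(a')$, there are
vertices $v_1,\dots,v_k$ on it, integers $b_0=a,b_1,\dots,b_k=a'$ and
numbers $\delta_i\in\{0\}\cup[1,\infty)$ such that
\begin{enumerate}
\item[(a)] $b_i\ge r_ib_{i-1}-\delta_i$ and
$\sum\delta_i\le C(\LL(a,a')+1)$;
\item[(b)] $|h(v_i)-T_i-b_i|\le1$;
\item[(c)] if $\delta_i=0$, $b_i=r_ib_{i-1}$ and $N_i+b_i-b_{i-1}>0$, then
$d(v_i,x_i(b_i))\le C$.
\end{enumerate}
\end{lem}

Granting this for the moment, we finish the construction.

\begin{proof}[Proof of Proposition~\ref{tent}]
Given $n$, we choose large integers $\ell$, $j$ and $N$, in that order.
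Put $\Delta=2^j$ and $\Delta'=\ell^2+n$. We require
$(2/3)^\ell\Delta\ge\Delta'+4$ and $N\ge3^j$. A \emph{round} consists of
$j$ indices with $r_i=3/2$ followed by $j$ with $r_i=2/3$, all having
$N_i=N$. Our corridor consists of $N$ rounds and then a \emph{tail} of
$\ell$ indices with $r_i=2/3$ and $N_i=0$.

By \eqref{channel}, a chain from $x_0(0)$ passes through every $x_i(0)$,
and a chain from $x_0(-\Delta)$ passes through $x_i(-\Delta)$ at the end
of every round. In the tail, (M1) and \eqref{channel} lead from
$x_{i-1}(b)$ to $x_i(2\lceil b/3\rceil)$ for $b\le0$. So the second chain
can be continued to $x_k(-\Delta')$. Put
\[
P(a)=\LL(a,-\Delta'),\qquad Q(a')=\LL(0,a').
\]
Then $P(-\Delta)=Q(0)=0$. We claim that, for $-\Delta\le a\le0$ and
$-\Delta'\le a'\le0$,
\begin{equation}\label{min}
\min(P(a),Q(a'))-C\le\LL(a,a')\le\min(P(a),Q(a')).
\end{equation}

The upper bound is monotonicity. For the lower bound apply
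Lemma~\ref{key}. Since $\LL(a,a')\le2\Delta'$, the sum $\sum\delta_i$ is
bounded independently of $N$. Let $B_s=b_{2js}$ for $0\le s\le N$. The
product of the $r_i$ over any final part of a round is at most $1$. So
$B_{s-1}-B_s$ is at most the sum of the $\delta_i$ over round $s$. Also
$B_0\ge-\Delta$, and $B_N\le(3/2)^\ell\sum\delta_i$ because $b_k\le0$.
Hence the size and the total variation of the integer sequence $(B_s)$ are
bounded independently of $N$.

For large $N$, some round therefore has all $\delta_i=0$ and
$B_{s-1}=B_s=B$, say. Throughout this round $b_i=r_ib_{i-1}$. So
$(3/2)^jB$ is an integer, and $\Delta$ divides $B$. By
Lemma~\ref{key}(c), the geodesic passes within $C$ of $y=x_{2js}(B)$.

If $B\ge0$, a chain leads from $x_0(0)$ to $y$. Use it in place of the
part of the geodesic before $y$. By Lemma~\ref{calib}, this gives
$Q(a')\le\LL(a,a')+C$. Otherwise $B\le-\Delta$, and a chain leads from $y$
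to $x_k(-\Delta')$. Using it in place of the part after $y$ gives
$P(a)\le\LL(a,a')+C$. This proves \eqref{min}.

Next apply Lemma~\ref{key} with $a=0$ and $a'=-\ell^2$. Now
$\sum\delta_i\le C\ell^2$. By (a) and the geometric series, the sum of the
$b_i$ over the tail is at least $-3\sum\delta_i$. So $b_i\ge-C\ell$ for
some $i$ in the tail. Since $T_k-T_i\le\ell$, (b) shows that $h$ falls by
at least $\ell^2-C\ell$ between $v_i$ and the endpoint. Applying
Lemma~\ref{calib} on both sides of $v_i$, we get
\[
Q(-\ell^2)\ge2\ell^2-C\ell .
\]
Thus all but $C\ell$ of the $\ell^2$ differences $Q(a')-Q(a'+1)$ with
$-\ell^2\le a'<0$ equal $2$. For large $\ell$, some $n$ consecutive ones
do. That is, $Q(a'+n)=Q(a')-2n$ for some $a'\in[-\ell^2,-n]$.

We have $P(-\Delta)=0$ and $P(0)=Q(-\Delta')\ge Q(a')$, so some
$a\in[-\Delta,0]$ has $|P(a)-Q(a')|\le2$. By \eqref{min},
\[
\LL(a,a'+n)\le\LL(a,a')-2n+C,\qquad\LL(a,a'-n)\le\LL(a,a')+C .
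\]
These are the required inequalities for $x=x_0(a)$ and $f=z_k^{a'}f_k'$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{key}]
Let $y_0,\dots,y_n$ be the geodesic. Prefix to it the rising edge from
$y_{-1}=x_0(a-1)$, which is supported on $V_0$. Write $\pi_i=\pi_{W_i}$. By
(P1) and (P2), edges affect $\pi_i$ as follows. A short edge moves it by
$O(1)$. A rising edge supported on $W_i$ translates it exactly by
$z_i^3z_{i-1}^{-2}$ or by $z_{i-1}^3z_i^{-2}$, and one of these is $u_i$.
Any other rising edge moves it by $z_{i-1}$ or $z_i$ up to $O(1)$,
according to the side of $W_i$ on which its support lies.

We first choose the times at which the path crosses the blocks. For
$0<i<k$, let $H_i^-$ and $H_i^+$ be the half-spaces behind the walls $W_i$
and $W_{i+1}$ of $V_i$. Say that $y$ is \emph{past} $V_i$ if it is within
$R$ of $H_i^+$, or if $\pi_{i+1}(y)$ is farther than $R'$ from
$\Gamma(W_{i+1},W_i)$. Recall that $2R<d_X(W_i,W_{i+1})=O(1)$. By (P1) and
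(P3), we can choose $R'=O(1)$ so that a point $y$ past $V_i$ is farther
than $R$ from $H_i^-$, and has $\pi_i(y)$ within $O(1)$ of
$\Gamma(W_i,W_{i+1})$.

Let $t_i$ be the first index for which $y_{t_i+1}$ is past $V_i$, and put
$t_0=-1$ and $t_k=n$. A point past $V_{i+1}$ is past $V_i$, so the $t_i$
are nondecreasing. The support of the edge from $y_{t_i}$ to $y_{t_i+1}$
lies in neither of the $H_i^\pm$. This can happen for only one $i$, so
$t_0<t_1<\dots<t_k$. It also shows that this edge moves $\pi_i$ and
$\pi_{i+1}$ parallel to the fibres of $V_i$, up to $O(1)$. Consequently,
with $v_i=y_{t_i}$,
\begin{equation}\label{gates}
\pi_i(v_i)\in\Gamma(W_i,W_{i+1})+O(1),\qquad
\pi_{i+1}(v_i)\in\Gamma(W_{i+1},W_i)+O(1).
\end{equation}

Put $L(-1)=0$ and $L(t)=\max_{0\le s\le t}(s-h(y_s)+h(y_0))$. By
Lemma~\ref{calib} we have $h(y_t)=a+t-L(t)+O(1/m)$, and at most
$3(L(t)-L(s))$ edges between the times $s$ and $t$ are not rising. Set
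\[
a_i=a+t_i-T_i-L(t_i),\qquad\lambda_i=L(t_i)-L(t_{i-1})\ge0 .
\]
Then $h(v_i)=T_i+a_i+O(1/m)$ and $\sum\lambda_i=\LL(a,a')+O(1/m)$.

Let $\psi$ be the affine function on $W_i$ that vanishes at
$\pi_i(x_{f_i})$, increases by $r_i$ under $z_{i-1}$ and increases by $1$
under $z_i$. It is invariant under $u_i$, so it also vanishes at
$\pi_i(x_{f_i'})$. The moves (M3) place these two points within $O(1)$ of
$\Gamma(W_i,W_{i-1})$ and $\Gamma(W_i,W_{i+1})$ respectively. So
\eqref{gates} gives
\[
\psi(\pi_iv_{i-1})=r_i(a_{i-1}-1)+O(1/m),\qquad
\psi(\pi_iv_i)=a_i+O(1/m).
\]
For $v_0=y_{-1}$ and $v_k=y_n$, these formulas follow directly from (P2).

Now add up the changes in $\psi\pi_i$ from $v_{i-1}$ to $v_i$. An edge
that is not rising contributes at least $-3$. The first edge, if rising,
contributes $r_i+O(1/m)$. A later rising edge either is supported on $W_i$
and translates by $u_i$, contributing exactly $0$, or contributes at least
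$1/2$. Let $e_i$ count the later rising edges of the second kind. Then
\begin{equation}\label{real}
a_i\ge r_ia_{i-1}+e_i/2-15\lambda_i-O(1/m).
\end{equation}

It remains to round. Put
$b_i=a+t_i-T_i-\lfloor L(t_i)+\frac12\rfloor$ and $\theta_i=a_i-b_i$, so
that $|\theta_i|\le\frac12$. Then $b_0=a$, $b_k=a'$, and (b) holds. Call
$i$ \emph{quiet} if $\lfloor200L(t_{i-1})\rfloor=\lfloor200L(t_i)\rfloor$.
At most $200L(n)$ indices are not quiet. For these put
$\delta_i=2+15\lambda_i$, and for quiet ones put $\delta_i=0$. By
\eqref{real}, only the quiet case of (a) is left to check.

Let $i$ be quiet, so that $|\theta_i-\theta_{i-1}|=\lambda_i<1/200$. Write
$r_i=\alpha/\beta$ with $\{\alpha,\beta\}=\{2,3\}$. As $|\alpha-\beta|=1$,
we have $|\beta\theta_i-\alpha\theta_{i-1}|\le\frac12+3\lambda_i$. So
\eqref{real} gives
\[
\beta b_i-\alpha b_{i-1}\ge e_i-\tfrac12-48\lambda_i-O(1/m)>e_i-1 .
\]
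The left side is an integer, so it is at least $e_i$. This proves (a).

Under the hypotheses of (c), we get $e_i=0$, and all edges from $v_{i-1}$
to $v_i$ are rising. There are $N_i+b_i-b_{i-1}+1\ge2$ of them. So the
last is supported on $W_i$, and $v_i=\pi_i(v_i)+O(1)$. By \eqref{gates}
and (b), $v_i$ is then within $C$ of $x_i(b_i)$.
\end{proof}

Only the height function is still missing.

\begin{proof}[Proof of Lemma~\ref{height}]
Let $t_V$ be the $\R$-coordinate of $V$, scaled so that $\zeta_V$
increases it by $1$. For a wall $W=V\cap V'$, let $\tau_W$ be the amount
by which $\zeta_{V'}$ increases $t_V$. In the base of $V$, the element
$\zeta_{V'}$ is a power of the primitive forward parabolic at $W$; let
$b_W>0$ be the exponent. Summing over the walls of $V$ modulo its
stabilizer, put
\[
k_V=\sum_W\frac{\tau_W}{b_W},\qquad
e_V=\sum_W\frac{a_{V'}}{b_W}-k_Va_V .
\]
We first choose the $a_V$ to make all $e_V$ positive. Reversing the
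orientation of $M$ changes the sign of every $k_V$, so we may assume that
$k_V\le0$ for some piece of $M$. That piece has $e_V>0$ for any positive
$a_V$. Let $a_V$ decrease by a large factor with each unit of distance
from it in the graph of pieces. Every other piece has a neighbour nearer
to it, and so also has $e_V>0$.

Now (b) defines $\Phi$ within each wall. Suppose walls $A,B$ of $V$ are
joined by an arc. For $p\in\Gamma(A,B)$ and $q\in\Gamma(B,A)$, put
provisionally $\Phi(p,q)=a_V(t_V(q)-t_V(p))$, and extend additively to
$A\times B$. For a closed path of arcs, choose a point in each successive
wall and add the values of $\Phi$. This \emph{holonomy} does not depend on
the points chosen.

The holonomy of a positively oriented polygon can be computed along
$t_V=0$. The arcs contribute nothing. At each corner we travel backward
along a horocycle, since the next vertex precedes the previous one in the
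order read from that corner. A full forward period of the horocycle in
$W$ has $\Phi$-value $(a_{V'}-\tau_Wa_V)/b_W$. So the total holonomy is
$-e_V$, where we sum over orbits of polygons and divide each term by the
order of the stabilizer in the base group.

Add a constant to $\Phi$ along one orbit of arcs, respecting (a) and
antisymmetry. This transfers an arbitrary part of the total between two
adjacent orbits of polygons. As the base orbifold is connected, we can
thus arrange that every $n$-gon has holonomy $-(n-2)\epsilon_V$, for a
constant $\epsilon_V$. It is positive because $e_V$ is. Now the holonomy
of any closed path of arcs is $-\epsilon_V/\pi$ times the signed area it
encloses. Extend $\Phi$ to all pairs of walls of $V$ by requiring the same
rule for all closed paths of geodesics between cusps. Extend it to
arbitrary pairs of walls by adding along the sequence of walls between
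them. Ideal triangles have area $\pi$, so (a)--(c) hold.

For (d), let $\PP$ be the preimage of one point on each torus and Klein
bottle. On a Klein bottle take a point whose lifts lie on axes of glide
reflections. Then $\Phi$ is rational on $\PP$ within each wall. In terms
of values on $\PP$, our conditions on the arcs and on the $\epsilon_V$
form a finite linear system with rational coefficients. It has a real
solution with all $\epsilon_V>0$, and hence a rational one. The values of
$\Phi$ on $\PP$ then lie in a group generated by finitely many rationals,
and we clear denominators.
\end{proof}

\section{Proof of Proposition~\ref{main}}
\begin{proof}
Parts (1) and (2) follow from Propositions~\ref{nil}, \ref{sol}
and~\ref{graph}. For (3) we use geometrization; see \cite{AFW}. If $M$ is
not prime or is modelled on $S^2\times\R$, then $G$ has more than one end,
and \cite{L} applies. The geometries $\HH^3$ and $\E^3$ are covered by
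\cite{B} and \cite{W1}. The geometries $\HH^2\times\R$ and
$\widetilde{SL_2(\R)}$ are covered by Proposition~\ref{seif}.

In the remaining case $M$ is irreducible and nongeometric, and has a
hyperbolic piece. Then $G$ is a nonelementary relatively hyperbolic group
\cite{D}. Give each edge of the Cayley graph at distance $k$ from $1$ the
weight $\lambda^k$. By Gerasimov's theorem \cite{G}, for some $\lambda<1$
the boundary of the completion in the resulting Floyd metric has more than
one point. So there is $\delta>0$ for which there are arbitrarily long
elements $h_1,h_2$ at Floyd distance at least $2\delta$.

We finish with an observation of Karlsson \cite{K}. A word geodesic has at
most $2k+2$ edges within distance $k$ of $1$. So there is $R$ such that
any geodesic avoiding the $R$-ball about $1$ has weight less than
$\delta$. Fix $h_1,h_2$ as above, of length greater than $2R$. For any
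$g$, one of the $h_i$ is at Floyd distance at least $\delta$ from $g\inv$.
A geodesic from $g\inv$ to $h_i$ then meets the $R$-ball, so
$|gh_i|\ge|g|+|h_i|-2R>|g|$.
\end{proof}

\end{document}
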